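\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref,mathpazo}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=blue}
\renewcommand{\arraystretch}{1.15}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{Larger Progression-Free Sets in $\Z_4^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Croot, Lev and Pach (2017) proved that a subset of $\Z_4^n$ with no three-term arithmetic progression has at most $3.611^n$ elements. Elsholtz and Pach (2020) constructed such sets of size $3^{n-o(n)}$ and conjectured that the base $3$ is optimal. In this paper we disprove this conjecture by constructing progression-free sets of size $3.016^n$. The construction has a parallel in the analysis of the ``combination loss'' in fast matrix multiplication, due to Duan, Wu and Zhou (FOCS 2023) and extended to rectangular products by Le Gall (SODA 2024). Our main technical contribution is to identify a similar loss in the construction of progression-free sets, and to recover part of it, first in dimension four and then recursively.
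\end{abstract}

%=====================================
\section{Introduction}
%=====================================
\subsection{Prior works on progression-free sets in $\Z_4^n$}

\paragraph{Upper bounds.}
A subset of an abelian group is \emph{progression-free} if it contains no three distinct elements $u,v,w$ such that $u+w=2v$. Let $r_3(\Z_4^n)$ denote the largest size of a progression-free subset of $\Z_4^n$, and let
\[
\theta=\lim_{n\to\infty} r_3(\Z_4^n)^{1/n}
\]
denote its growth rate (the limit exists, see Section~\ref{sub:extract}). The group $\Z_4^n$ has been an important test case for Roth-type theorems. Lev~\cite{Lev04} proved the bound $r_3(\Z_4^n)=O(4^n/n)$ by Fourier analysis, and Sanders~\cite{Sanders09} improved it to $o(4^n/n)$. Croot, Lev and Pach~\cite{CLP17} then introduced a new polynomial method and obtained $\theta<3.611$. Their method led directly to the solution of the cap set problem by Ellenberg and Gijswijt~\cite{EG17}.

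\paragraph{Lower bounds.}
Sanders~\cite{Sanders09} gave a construction of size $\Omega(16^{n/3})$. Elsholtz and Pach~\cite{EP20} obtained $r_3(\Z_4^n)=\Omega(3^n/\sqrt n)$, and thus $\theta\ge 3$. They also determined $r_3(\Z_4^n)$ for $n\le 5$, and proved the upper bound $3^n$ for all progression-free sets that meet each residue class modulo $2$ in an affine subspace. They conjectured that
\[
r_3(\Z_4^n)=(3-o(1))^n,
\]
i.e., that $\theta=3$. To our knowledge, no lower bound on $\theta$ larger than $3$ was known. Table~\ref{table:chart} lists these bounds together with ours.

\begin{table}[tb]
\centering
\begin{tabular}{|l|l|l|}
\hline
Lower bound & Reference & Technique\\
\hline
$\theta>2.519$ & Sanders~\cite{Sanders09} & Product construction\\
$\theta\ge 3$ & Elsholtz and Pach~\cite{EP20} & Subspace fibers\\
\hline\hline
$\theta>3.009$ & Section~\ref{sec:four} & Nonlinear fibers\\
$\theta>3.013$ & Section~\ref{sub:rec1} & Recursive analysis\\
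$\theta>3.016$ & Section~\ref{sub:final} & Recursive analysis with graphs\\
\hline
\end{tabular}
\caption{Lower bounds on the growth rate of $r_3(\Z_4^n)$.}\label{table:chart}
\end{table}

\paragraph{The combination loss in matrix multiplication.}
The laser method~\cite{Strassen87,CW90} partitions the variables of a tensor into blocks, and keeps a family of triples of blocks in which no block is used twice. Duan, Wu and Zhou~\cite{DWZ23} observed that this is wasteful when the analysis has several levels. A surviving triple eventually uses only a small part of its blocks, so that in one of the three directions a block can serve several triples. They called this waste the combination loss. Le Gall~\cite{LeGall24} carried the idea over to rectangular matrix multiplication. He wrote it as a relaxation of the constraints of the earlier analysis, and applied it first to the outer structure of a fourth tensor power and then to its components.

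\subsection{Statement of our results}

We show that the conjecture of Elsholtz and Pach is false.

\begin{theorem}\label{th:main}
The inequality $\theta>3.016$ holds. In particular, $r_3(\Z_4^n)\ge 3.016^n$ for all large enough $n$.
\end{theorem}

Our bounds come from finite objects that we call ordered systems (Section~\ref{sub:ordered}). If $V(k)$ denotes the largest weight of an ordered system in dimension $k$, then $\theta=\sup_k V(k)^{1/k}$. Our second result says that this supremum is not attained. The recursion used for Theorem~\ref{th:main} thus improves the bound given by any single ordered system, however that system was found.

\begin{theorem}\label{th:notattained}
For every $k\ge1$, the inequality $\theta^k\ge V(k)+2^{k-1}(\theta-3)>V(k)$ holds.
\end{theorem}

All the proofs can be checked by hand. We do not determine $\theta$, which is now known to lie between $3.016$ and $3.611$.

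\subsection{Technical overview of the paper}

\paragraph{Residues and fibers.}
The equation $u+w=2v$ is asymmetric, since it depends on $v$ only through $v\bmod 2$. It is thus natural to describe a subset of $\Z_4^n$ in two levels: a set of \emph{residues} $x\in\F^n$, and for each residue a \emph{fiber} $A\subseteq\F^n$ that lists the lifts of $x$ in the subset. The subset is progression-free exactly when each \emph{footprint} $x+A+A$ contains no residue other than $x$. By a standard power argument, it is enough to order the residues as $x_1,x_2,\ldots$ so that no footprint contains an earlier residue. The goal is then to maximize the total size of the fibers $A_1,A_2,\ldots$

\paragraph{The standard analysis.}
Call the affine span of a footprint its \emph{block}. The construction of size $3^{n-o(n)}$ keeps all earlier residues out of the whole block. In other words, it satisfies
\[
x_i\notin x_j+\spn{A_j+A_j}\quad\text{for all } i<j. \tag{C}
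\]
In Section~\ref{sec:standard} we show that under Condition~(C) the total size is at most $3^k$ in dimension $k$. Going to a higher dimension therefore brings nothing by itself.

\paragraph{Exploiting the combination loss.}
A footprint occupies a fraction $2^{\chi(A)}$ of its block, where
\[
\chi(A)=\log_2\frac{|A+A|}{|\spn{A+A}|}\le 0 .
\]
This quantity plays the role of the combination loss. When it is negative, the unused part of the block can hold earlier residues, and we only need the relaxed condition
\[
x_i\notin x_j+A_j+A_j\quad\text{for all } i<j. \tag{C'}
\]
The difficulty is to use such a fiber without shrinking the other ones. In Section~\ref{sec:four} we do so in dimension four. One footprint fills $11/16$ of its block, and the five remaining points of the block are all earlier residues. The total size is $82$ instead of $81$, which already disproves the conjecture.

\paragraph{Exploiting the combination loss recursively.}
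The construction in dimension four contains parts on which it agrees with the standard one. In Section~\ref{sec:rec} we analyze these parts again, together with new coordinates. We also show that the long cycles of a graph give fibers with $\chi(A)<0$. This leads to three recursive inequalities, from which Theorem~\ref{th:main} follows.

\paragraph{Relation to earlier ideas.}
Our construction resembles \cite{DWZ23,LeGall24} in sharing partly used blocks, and in doing so recursively. We use none of their lemmas, and we need neither hashing nor the repair of holes. Converting an order into a progression-free set by fixing a sum of weights goes back to Salem and Spencer~\cite{SS42} and Behrend~\cite{Behrend46}, and is the mechanism behind combinatorial degenerations~\cite{Strassen87}. It has been used for corner-free sets in~\cite{CFTZ22} and for progression-free sets in~\cite{EHPS24}. The description by residues and fibers is the one used in~\cite{Sanders09,EP20}. Our nonlinear fibers are preimages of Hamming balls, in the spirit of Ruzsa's niveau sets~\cite{Ruzsa91}.

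%=====================================
\section{Preliminaries}\label{sec:prelim}
%=====================================
This section fixes our notations (Section~\ref{sub:notation}), restates the problem over $\F$ (Section~\ref{sub:fibers}) and defines ordered systems (Section~\ref{sub:ordered}).

\subsection{General notations}\label{sub:notation}
All vector spaces are over $\F$ and have finite dimension. We write $e_1,e_2,\ldots$ for the standard basis vectors and $\spn{A}$ for the linear span of a set $A$. The sumset $A+A=\{a+a' : a,a'\in A\}$ contains $0$ whenever $A$ is nonempty. A \emph{flat} is an affine subspace. A \emph{$j$-star} is a set of $j+1$ affinely independent points, and the standard $j$-star is
\[
T_j=\{0,e_1,\ldots,e_j\}\subseteq\F^j .
\]

\subsection{Residues and fibers}\label{sub:fibers}
For $x\in\F^n$, let $\hat x$ be the corresponding vector of $\{0,1\}^n\subseteq\Z_4^n$. Each element of $\Z_4^n$ can be written in a unique way as $\hat x+2\hat a$. Any set $S\subseteq \Z_4^n$ therefore has the form
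\[
S=\{\hat x+2\hat a \;:\; x\in X,\ a\in A_x\}
\]
for a set of residues $X\subseteq\F^n$ and nonempty fibers $A_x\subseteq\F^n$.

\begin{proposition}[see \cite{Sanders09,EP20}]\label{prop:fibers}
The set $S$ is progression-free if and only if $(x+A_x+A_x)\cap X=\{x\}$ for all $x\in X$.
\end{proposition}
\begin{proof}
If $u+w=2v$ then $u$ and $w$ have the same residue. Write $u=\hat x+2\hat a$ and $w=\hat x+2\hat a'$, and let $x'$ be the residue of $v$. The equation $u+w=2v$ is equivalent to $x'=x+a+a'$. If $a=a'$ then $u=w$. If $a\ne a'$ then $u\neq w$ and $x'\ne x$, so that $u,v,w$ are distinct.
\end{proof}

\subsection{Ordered systems}\label{sub:ordered}
An \emph{ordered system} on a vector space $E$ is a sequence $(x_1,A_1),\ldots,(x_s,A_s)$, with $x_j\in E$ and $\emptyset\ne A_j\subseteq E$, such that
\begin{equation}\tag{C'}\label{eq:Cp}
x_i\notin x_j+A_j+A_j\quad\text{for all } i<j.
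\end{equation}
The $x_j$'s are its residues, the $A_j$'s its fibers, and the sets $x_j+A_j+A_j$ its footprints. The residues are necessarily distinct. The \emph{weight} of the system is $\sum_j|A_j|$, and $V(k)$ denotes the largest weight of an ordered system on $\F^k$.

We will use three operations. Each of them preserves Condition~\eqref{eq:Cp}, as can be seen directly from the definition.
\begin{itemize}
\item \emph{Embedding.} Apply an injective affine map to the residues, and its linear part to the fibers. The weight is unchanged, and the footprints are replaced by their images.
\item \emph{Padding.} Given a point $x$ and a nonempty set $A$ in another space $E'$, replace each $(x_j,A_j)$ by $((x,x_j),A\times A_j)$. This gives a system on $E'\times E$ whose weight is $|A|$ times larger. Its residues lie in $\{x\}\times E$ and its footprints in $(x+A+A)\times E$.
\item \emph{Concatenation.} Write one system after another one on the same space, provided that no residue of the first lies in a footprint of the second. The weights add up.
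\end{itemize}

%=====================================
\section{The Standard Analysis}\label{sec:standard}
%=====================================
In this section we explain how ordered systems give progression-free sets, and why the standard analysis stops at the base $3$.

\subsection{Extraction of a progression-free set}\label{sub:extract}

\begin{proposition}\label{prop:extract}
For all $k,N\ge1$, the inequality $r_3(\Z_4^{kN})\ge V(k)^N/(2^kN)$ holds. Consequently, the limit defining $\theta$ exists and
\[
\theta=\sup_{k\ge 1}V(k)^{1/k}.
\]
\end{proposition}
\begin{proof}
Take an ordered system $(x_1,A_1),\ldots,(x_s,A_s)$ on $\F^k$ of weight $V(k)$, and note that $s\le 2^k$. To each $J=(j_1,\ldots,j_N)\in\{1,\ldots,s\}^N$ associate the residue $x_J=(x_{j_1},\ldots,x_{j_N})$ and the fiber $A_J=A_{j_1}\times\cdots\times A_{j_N}$. The sizes of these fibers add up to $V(k)^N$. The sum $j_1+\cdots+j_N$ takes at most $2^kN$ values. For one of these values, the corresponding fibers thus have total size at least $V(k)^N/(2^kN)$. We keep only the tuples $J$ with this sum.

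Suppose that $x_I\in x_J+A_J+A_J$ for two tuples $I$ and $J$ that we kept. Condition~\eqref{eq:Cp} gives $i_\ell\ge j_\ell$ for each $\ell$. Since the two sums are equal, we get $I=J$. The first claim now follows from Proposition~\ref{prop:fibers}.

Since $r_3(\Z_4^n)$ is nondecreasing in $n$, we obtain $\liminf_n r_3(\Z_4^n)^{1/n}\ge V(k)^{1/k}$ for every $k$. Conversely, the residues and fibers of a progression-free set form an ordered system in any order, so that $r_3(\Z_4^n)\le V(n)$. This proves the second claim.
\end{proof}

For $k=1$, the system $(0,\F),(1,\{0\})$ has weight $3$. It corresponds to the set $\{0,1,2\}\subseteq\Z_4$ and gives the known bound $\theta\ge3$.

\subsection{The limit of the standard analysis}\label{sub:limit}
The \emph{block} of a term $(x_j,A_j)$ is the flat $x_j+\spn{A_j+A_j}$. When the fibers are subspaces, blocks and footprints coincide, and the system satisfies
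\begin{equation}\tag{C}\label{eq:C}
x_i\notin x_j+\spn{A_j+A_j}\quad\text{for all } i<j.
\end{equation}
The next statement is the version for ordered systems of the upper bound from~\cite{EP20}. It is not needed for our theorems, but it shows that Condition~\eqref{eq:C} has to be given up.

\begin{proposition}[Adapted from \cite{EP20}]\label{prop:barrier}
Any ordered system on $\F^k$ that satisfies Condition~\eqref{eq:C} has weight at most $3^k$.
\end{proposition}
\begin{proof}
Let $c_j$ be the codimension of the $j$-th block, so that $|A_j|\le 2^{k-c_j}$. The indicator function of this block is a polynomial of degree at most $c_j$. It equals $1$ at $x_j$ and vanishes at all earlier residues. These functions are thus linearly independent, and for each $c$ at most $\sum_{i\le c}\binom ki$ of the $c_j$'s are at most $c$. Since $2^{k-c}$ decreases with $c$, the weight is at most $\sum_{c=0}^k\binom kc2^{k-c}=3^k$.
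\end{proof}

%=====================================
\section{Analysis of the Combination Loss in Dimension Four}\label{sec:four}
%=====================================
In this section we construct an ordered system on $\F^4$ of weight $82$.

\paragraph{Definition of the system.}
Consider the basis
\[
b_1=1000,\qquad b_2=0001,\qquad b_3=0101,\qquad b_4=0110
\]
of $\F^4$, and observe that $b_1+b_2+b_3+b_4=1010$. The system is given in Table~\ref{table:four}. Its residues are the sixteen points of $\F^4$. All its fibers are subspaces, except the one in row~6.

\begin{table}[tb]
\centering
\begin{tabular}{|r|c|l|r|l|}
\hline
$j$ & $x_j$ & $A_j$ & $|A_j|$ & Rows $i$ with $x_i\in x_j+A_j+A_j$\\
\hline
1 & 0000 & $\F^4$ & 16 & 1--16\\
2 & 1000 & $\spn{b_2,b_3,b_4}$ & 8 & 2, 6, 7, 11, 13, 14, 15, 16\\
3 & 0001 & $\spn{b_1,b_3,b_4}$ & 8 & 3, 6, 7, 8, 9, 12, 13, 16\\
4 & 0101 & $\spn{b_1,b_2,b_4}$ & 8 & 4, 6, 8, 9, 10, 11, 13, 15\\
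5 & 0110 & $\spn{b_1,b_2,b_3}$ & 8 & 5, 6, 9, 10, 11, 12, 14, 16\\
\hline
6 & 1010 & $\{0,b_1,b_2,b_3,b_4\}$ & 5 & 6--16\\
\hline
7 & 1001 & $\spn{0010,0100}$ & 4 & 7, 11, 15, 16\\
8 & 0100 & $\spn{0011,1001}$ & 4 & 8, 12, 14, 15\\
9 & 0010 & $\spn{0101,1001}$ & 4 & 9, 11, 12, 14\\
\hline
10 & 0011 & $\spn{1000,0100}$ & 4 & 10, 11, 12, 16\\
11 & 1011 & $\spn{0100}$ & 2 & 11, 16\\
12 & 0111 & $\spn{1000}$ & 2 & 12, 16\\
\hline
13 & 1100 & $\spn{0010,0001}$ & 4 & 13, 14, 15, 16\\
14 & 1110 & $\spn{0001}$ & 2 & 14, 16\\
15 & 1101 & $\spn{0010}$ & 2 & 15, 16\\
16 & 1111 & $\{0\}$ & 1 & 16\\
\hline
\end{tabular}
\caption{An ordered system on $\F^4$ of weight $82$.}\label{table:four}
\end{table}

\begin{proposition}\label{prop:82}
Table~\ref{table:four} defines an ordered system. In particular $V(4)\ge82$ and
\[
\theta\ge 82^{1/4}>3.009 .
\]
\end{proposition}
\begin{proof}
The first five residues are $0,b_1,b_2,b_3,b_4$. For $1\le \ell\le4$, the footprint in row $\ell+1$ consists of the vectors whose coefficient on $b_\ell$ is $1$. It therefore contains no earlier residue.

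In row~6, the set $A_6+A_6$ consists of the sums of at most two of the $b_\ell$'s. Since $x_6$ is the sum of all four, the footprint consists of the sums of at least two of them. This is the complement of $\{x_1,\ldots,x_5\}$.

For rows 7 to 16, the footprint is the flat $x_j+A_j$. Its points are listed in the last column, and none of them comes before row $j$. The weight is $16+4\cdot8+5+5\cdot4+4\cdot2+1=82$, and we conclude with Proposition~\ref{prop:extract}.
\end{proof}

The block of row~6 is the whole space, and it is shared with five earlier residues. Without the fifth element of $A_6$ the weight would be $81$, the maximum allowed by Proposition~\ref{prop:barrier}. Note also that the residues in rows 1 to 12 form the set $T_2\times\F^2$. This is what makes a recursion possible.

%=====================================
\section{Recursive Analysis of the Combination Loss}\label{sec:rec}
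%=====================================
In Section~\ref{sub:comp} we introduce the quantities tracked by the recursion, and in Section~\ref{sub:rec1} we apply the recursion to Table~\ref{table:four}. Section~\ref{sub:graphs} gives a second construction, in dimension seven. Theorems~\ref{th:main} and~\ref{th:notattained} are proved in Sections~\ref{sub:final} and~\ref{sub:notattained}.

\subsection{Decomposition into components}\label{sub:comp}

\paragraph{The quantities $\boldsymbol{V_j(m)}$.}
For $j,m\ge0$, let $V_j(m)$ be the largest weight of an ordered system on $\F^j\times\F^m$ whose residues all lie in $T_j\times\F^m$. No restriction is put on the fibers. We have $V_0(m)=V(m)$, and $V_j(m)\ge1$ for all $j$ and $m$.

\paragraph{Components.}
A \emph{component} in a vector space $E$ is a pair of sets $X\subseteq F\subseteq E$ of one of the following three types. Each type comes with a \emph{contribution}, which is a function of $m$.
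\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Type & $X$ & $F$ & Contribution\\
\hline
Point & $\{x\}$ & $x+A+A$ for a given fiber $A$ & $|A|\,V(m)$\\
Star & a $j$-star & a flat of dimension $d$ & $2^{d-j}\,V_j(m)$\\
Flat & a flat of dimension $j$ & a flat of dimension $d$ & $2^{d-j}\,V(m+j)$\\
\hline
\end{tabular}
\end{center}
We call a sequence of components $(X_1,F_1),\ldots,(X_s,F_s)$ \emph{admissible} if $X_i\cap F_\ell=\emptyset$ for all $i<\ell$.

\begin{proposition}\label{prop:comp}
For any admissible sequence of components in $E$ and any $m\ge0$, there is an ordered system on $E\times\F^m$ whose residues lie in $(X_1\cup\cdots\cup X_s)\times\F^m$ and whose weight is the sum of the contributions.
\end{proposition}
\begin{proof}
For each component $(X,F)$ we construct a system with residues in $X\times\F^m$, footprints in $F\times\F^m$, and weight equal to the contribution. Admissibility then allows us to concatenate these systems.

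For a point, pad an optimal system on $\F^m$ with $(x,A)$. For a star, choose an affine bijection $\F^{d-j}\times\F^j\to F$ that maps $\{0\}\times T_j$ onto $X$. Take a system that attains $V_j(m)$ and pad it with $(0,\F^{d-j})$. Then embed it using this bijection and the identity on $\F^m$. For a flat, do the same with $\F^j$ in place of $T_j$, starting from an optimal system on $\F^j\times\F^m$.
\end{proof}

\paragraph{Two standard decompositions.}
In $\F^2$, take the star $T_2$ with $F=\F^2$, followed by the point $11$ with fiber $\{0\}$. Proposition~\ref{prop:comp} gives
\begin{equation}\tag{R1}\label{eq:R1}
V(m+2)\ge V_2(m)+V(m).
\end{equation}
Next let $i\le j$. In $\F^j$, take the star $\{0,e_1,\ldots,e_i\}$ with $F=\F^j$, followed by the points $e_\ell$ for $i<\ell\le j$. Give $e_\ell$ the fiber formed by the vectors whose $\ell$-th coordinate is $0$. Every point of its footprint has $\ell$-th coordinate $1$, so the sequence is admissible. All residues lie in $T_j$, and thus
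\begin{equation}\label{eq:drop}
V_j(m)\ge 2^{j-i}\,V_i(m)+(j-i)\,2^{j-1}\,V(m).
\end{equation}

\subsection{Recursion in dimension four}\label{sub:rec1}

\begin{proposition}\label{prop:R2}
For all $m\ge0$, we have
\begin{equation}\tag{R2}\label{eq:R2}
V_2(m+2)\ge V_4(m)+V_2(m)+17\,V(m).
\end{equation}
\end{proposition}
\begin{proof}
We group rows 1 to 12 of Table~\ref{table:four} into components of $\F^4$.
\begin{itemize}
\item Rows 1 to 5 form a $4$-star. With $F=\F^4$, it contributes $V_4(m)$.
\item Rows 6 to 9 are points, with the fibers given in the table. Together they contribute $(5+4+4+4)V(m)$.
\item Rows 10 to 12 form a $2$-star in the flat $F=\{0011,1011,0111,1111\}$. It contributes $V_2(m)$.
\end{itemize}
The last flat contains none of $x_1,\ldots,x_9$. Together with Proposition~\ref{prop:82}, this shows that the sequence is admissible. Its residues lie in $T_2\times\F^2$, so the system given by Proposition~\ref{prop:comp} has weight at most $V_2(m+2)$.
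\end{proof}

By \eqref{eq:drop} we have $V_4(m)\ge4V_2(m)+16V(m)$. Inequalities \eqref{eq:R1} and \eqref{eq:R2} thus give, coordinatewise,
\[
\begin{pmatrix}V(m+2)\\ V_2(m+2)\end{pmatrix}\ge
\begin{pmatrix}1&1\\33&5\end{pmatrix}
\begin{pmatrix}V(m)\\ V_2(m)\end{pmatrix}.
\]
The largest eigenvalue of this positive matrix is $3+\sqrt{37}$. We obtain the improved bound
\[
\theta\ge\sqrt{3+\sqrt{37}}>3.013 .
\]
The use of \eqref{eq:drop} recovers no loss. We now replace it by a better estimate on $V_4$.

\subsection{Recursion in dimension seven}\label{sub:graphs}

\paragraph{Fibers from graphs.}
The subsets of even size of a finite set $Q$ form a vector space under symmetric difference. We denote it by $E(Q)$. The edges of a graph with vertex set $Q$ are points of $E(Q)$. For instance, appending a parity bit identifies $\F^4$ with $E(\{1,\ldots,5\})$, and rows 2 to 6 of Table~\ref{table:four} become the edges of a pentagon. The next proposition generalizes row~6. For $t\ge1$, define
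\[
\beta_t=2^{-(2t+2)}\sum_{i=0}^t\binom{2t+2}{i},
\qquad\text{so that}\qquad \beta_1=\frac5{16}\quad\text{and}\quad\beta_2=\frac{11}{32}.
\]

\begin{proposition}\label{prop:graph}
Let $G$ be a connected graph with vertex set $Q$, and let $u$ and $v$ be two vertices at distance at least $2t+2$. There is a set $A\subseteq E(Q)$ of size $\beta_t|E(Q)|$ such that $\{u,v\}+A+A$ contains neither the empty set nor any edge of $G$.
\end{proposition}
\begin{proof}
Define a linear map $\pi\colon E(Q)\to\F^{2t+2}$ as follows: the $i$-th coordinate of $\pi(y)$ is the parity of the number of vertices of $y$ at distance less than $i$ from $u$. The distances from $u$ to the two ends of an edge differ by at most one. The image of an edge thus has Hamming weight at most $1$, and so does the image of the empty set. The first $2t+2$ edges of a shortest path from $u$ to $v$ are mapped to $e_1,\ldots,e_{2t+2}$, which shows that $\pi$ is surjective. Finally, $\pi(\{u,v\})$ is the all-one vector.

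Let $A$ be the preimage of the Hamming ball of radius $t$ around $0$. Then $|A|=\beta_t|E(Q)|$, and every point of $\{u,v\}+A+A$ has an image of weight at least $(2t+2)-2t=2$.
\end{proof}

\paragraph{The construction.}
We apply Proposition~\ref{prop:graph} three times, to build a cycle of length eight with two chords.

\begin{proposition}\label{prop:R3}
For all $m\ge0$, we have
\begin{equation}\tag{R3}\label{eq:R3}
V_4(m+3)\ge 8\,V_4(m)+412\,V(m)+80\,V(m+1)+32\,V(m+2).
\end{equation}
\end{proposition}
\begin{proof}
Let $Q=\{0,1,\ldots,7\}$, with addition modulo $8$, and let $E=E(Q)$. This space has dimension $7$. Let $Y\subseteq E$ consist of the sets that contain at most one odd vertex. Recording which of the vertices $1,3,5,7$ and which of the vertices $0,2,4$ belong to a set defines a linear isomorphism $E\to\F^4\times\F^3$. It maps $Y$ onto $T_4\times\F^3$. Any ordered system on $E\times\F^m$ with residues in $Y\times\F^m$ therefore has weight at most $V_4(m+3)$.

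For distinct vertices $u$ and $v$, define
\[
F(u,v)=\{y\in E \;:\; u\in y\text{ and } v\in y\}.
\]
This is a flat of dimension $5$, and its only element of size at most two is $\{u,v\}$. We now list an admissible sequence of components, all with residues in $Y$.

\begin{enumerate}
\item The empty set and the seven edges $\{i,i+1\}$, for $0\le i\le 6$, form a $7$-star. With $F=E$, it contributes $V_7(m)$.

\item We take the points $\{0,7\}$, $\{0,4\}$ and $\{2,6\}$, in this order. In the graph formed by the edges listed before them, their two vertices are at distance $7$, $4$ and $4$, respectively. Proposition~\ref{prop:graph}, with $t=2,1,1$, gives fibers of sizes $44$, $40$ and $40$ whose footprints avoid all earlier residues. The contribution is $124\,V(m)$.

\item We take each of $\{0,2\}$, $\{2,4\}$ and $\{4,6\}$ as a flat of dimension $0$, with $F$ equal to $F(0,2)$, $F(2,4)$ and $F(4,6)$, respectively. We then take the flat $\{\{0,6\},\{0,2,4,6\}\}$, of dimension $1$, with $F=F(0,6)$. For each of these four components, the earlier residues have size at most two and differ from the pair that defines $F$. They thus lie outside $F$. The contribution is $96\,V(m)+16\,V(m+1)$.

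\item For $p=1,3,5,7$ in turn, we take the two components
\begin{align*}
X_p&=\{y\in Y \;:\; p\in y,\ p+3\in y,\ p+5\notin y\} &&\text{with } F=F(p,p+3),\\
X'_p&=\{y\in Y \;:\; p\in y,\ p+5\in y\} &&\text{with } F=F(p,p+5),
\end{align*}
in this order. An element of $Y$ that contains $p$ consists of $p$ and an odd number of the four even vertices $p-1$, $p+1$, $p+3$, $p+5$. Hence $X_p$ is a flat of dimension $1$ and $X'_p$ is a flat of dimension $2$. The only residues listed before $X_p$ that contain $p$ are the edges $\{p-1,p\}$ and $\{p,p+1\}$. They lie in neither $F(p,p+3)$ nor $F(p,p+5)$. Moreover, $X_p$ is disjoint from $F(p,p+5)$. The contribution of the four values of $p$ is $4\big(16\,V(m+1)+8\,V(m+2)\big)$.
\end{enumerate}
Proposition~\ref{prop:comp} now gives
\[
V_4(m+3)\ge V_7(m)+220\,V(m)+80\,V(m+1)+32\,V(m+2).
\]
We conclude with \eqref{eq:drop}, which gives $V_7(m)\ge 8V_4(m)+192V(m)$.
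\end{proof}

\subsection{Lower bound on $\boldsymbol\theta$}\label{sub:final}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For a real number $\rho\ge3$, define the positive numbers
\[
v_2=\rho^2-1\qquad\text{and}\qquad v_4=v_2^2-17 .
\]
We claim that $\theta\ge\rho$ whenever
\begin{equation}\label{eq:rho}
(\rho^3-8)\,v_4\le 412+80\rho+32\rho^2 .
\end{equation}
Choose $c>0$ small enough so that the three inequalities
\[
V(m)\ge c\rho^m,\qquad V_2(m)\ge c\,v_2\,\rho^m,\qquad V_4(m)\ge c\,v_4\,\rho^m
\]
hold for $m\in\{0,1,2\}$. They then hold for all $m$, by induction. Indeed, for $m\ge3$, Inequalities \eqref{eq:R1}, \eqref{eq:R2} and \eqref{eq:R3} give
\begin{align*}
V(m)&\ge c\rho^{m-2}(v_2+1)=c\rho^m,\\
V_2(m)&\ge c\rho^{m-2}(v_4+v_2+17)=c\rho^{m-2}v_2(v_2+1)=c\,v_2\,\rho^m,\\
V_4(m)&\ge c\rho^{m-3}(8v_4+412+80\rho+32\rho^2)\ge c\,v_4\,\rho^m,
\end{align*}
where the last step is \eqref{eq:rho}. The claim follows from Proposition~\ref{prop:extract}.

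For $\rho=3.016$ we have
\[
\rho^2=9.096256,\qquad \rho^3-8<19.435,\qquad v_4=8.096256^2-17<48.55 .
\]
The two sides of \eqref{eq:rho} thus satisfy
\[
(\rho^3-8)\,v_4<943.6\qquad\text{and}\qquad 412+80\rho+32\rho^2>944.3 .
\]
By continuity, \eqref{eq:rho} also holds for some $\rho>3.016$. This gives $\theta>3.016$.
\end{proof}

\subsection{No fixed dimension is optimal}\label{sub:notattained}

\begin{proof}[Proof of Theorem~\ref{th:notattained}]
The second inequality follows from $\theta>3$. For $k=1$ the first one holds because $V(1)=3$. Assume now that $k\ge2$, and take an ordered system $(x_1,A_1),\ldots,(x_s,A_s)$ on $\F^k$ of weight $V(k)$. We have $s\ge2$, since the system $(0,\F^k),(e_1,\{0\})$ has larger weight than any system with one term.

By Condition~\eqref{eq:Cp}, the sets $A_2$ and $A_2+x_1+x_2$ are disjoint, so that $|A_2|\le2^{k-1}$. The total weight $W$ of the terms with $j\ge3$ therefore satisfies
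\[
W\ge V(k)-3\cdot2^{k-1}.
\]
Take the flat $\{x_1,x_2\}$ with $F=\F^k$, followed by the points $x_3,\ldots,x_s$ with their fibers. This sequence of components is admissible, and Proposition~\ref{prop:comp} gives
\[
V(m+k)\ge 2^{k-1}V(m+1)+W\,V(m)\qquad\text{for all } m\ge0 .
\]
Suppose that $\theta^k<2^{k-1}\theta+W$. Then $\rho^k\le2^{k-1}\rho+W$ for some $\rho>\theta$. By induction on $m$ we get $V(m)\ge c\rho^m$ for some constant $c>0$, which contradicts Proposition~\ref{prop:extract}. We conclude that
\[
\theta^k\ge2^{k-1}\theta+W\ge V(k)+2^{k-1}(\theta-3).\qedhere
\]
\end{proof}

\end{document}
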